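\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\racc}{r_{\mathrm{acc}}}

\begin{document}

\title[Verifying Equilibria in Finite-Horizon Games]{A Short Proof of the Complexity of Verifying Equilibria in Finite-Horizon Probabilistic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strategy profile for a finite-horizon probabilistic game can be specified by one finite-state transducer per agent. Rajasekaran and Vardi proved that subgame perfection of such a profile can be verified in PSPACE, whereas verifying the weaker Nash condition is EXPTIME-complete. We give a short proof of both results whose only imported theorem is APSPACE $=$ EXPTIME. Subgame perfection is decided by the signs of certain matrix products, and these are found by long multiplication. For the lower bound, we build a game whose product with the profile is the configuration graph of an alternating Turing machine, together with one initial state. The same game shows that subgame-perfect verification is PSPACE-complete.
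\end{abstract}

\maketitle

\section{Introduction}

Equilibria describe the behaviors of a multi-agent system that self-interested agents have no reason to abandon. The \emph{verification problem} asks whether a proposed behavior is of this kind. It has been studied for deterministic games of infinite duration~\cite{BRB23}, and Rajasekaran and Vardi~\cite{RV26} recently took it up for probabilistic concurrent games with reachability goals and a horizon written in binary. Their main result is that, for every concurrency bound $b\geq 1$, verification is in PSPACE for subgame-perfect equilibria and is EXPTIME-complete for Nash equilibria. Thus the more demanding concept is the easier one to check, unless the two classes coincide. Their proof is the only one we know of, and our purpose is to give a simpler one.

We begin with subgame perfection (Theorem~\ref{spe}). The proof in~\cite{RV26} sets up an exponentially large linear system, shows that its solution is unique, and runs a space-efficient simulation of Csanky's parallel algorithm~\cite{Csa76} on an implicit copy of the system. A separate induction bounds the lengths of the resulting numbers so that they can be compared. We keep two ingredients of that proof: the product of the game with the transducers, and the classical one-deviation property~\cite{OR94}. Once the clock is left out of the product, each condition to be checked is the sign of an entry in a product of integer matrices. One elementary recursion computes these signs, and it also determines which subgames exist. That such products can be evaluated in polynomial space is known~\cite{Lad89,GV05,LS14}, and the method, halving while recomputing bits on demand, is in the tradition of Savitch~\cite{Sav70} and Borodin~\cite{Bor77}. We prove what we need in full.

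We then turn to Nash equilibria (Theorem~\ref{nash}), where the work lies in the lower bound. The plan of our reduction is that of~\cite{RV26}. Each tape cell of an alternating machine is stored by one agent, a further agent resolves existential choices, coins resolve universal ones (compare~\cite{Pap85}), and the profile takes an outside option that is almost certain to succeed. Two changes remove most of the construction. First, we keep the control state and head position in the state of the game and separate branching from writing. An agent then knows what is written in its own cell without being told, so the states that announce transitions and choices disappear, along with the invariants that they maintain. Second, our outside option fails with the least positive probability that a pure strategy can have. It occupies a single state, and an integrality observation replaces the analysis of computation trees. A related EXPTIME-hardness result, for optimal first actions in finite-horizon Markov decision processes, was obtained by Balaji et al.~\cite{BKNPS19} through counter programs and straight-line programs. We do not use it.

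As a by-product, the reduction gives a PSPACE lower bound for subgame perfection (Corollary~\ref{spehard}), for which~\cite{RV26} states only the upper bound.

\section{Preliminaries}

We recall the model of~\cite{RV26}, writing $[n]$ for $\{1,\dots,n\}$.

\begin{defi}
A \emph{$b$-bounded concurrent game system} $\G$ consists of:
\begin{enumerate}
\item a finite set $V$ of states and an initial state $v_0$;
\item agents $1,\dots,k$, where Agent $i$ has a finite nonempty action set $A_i$ and a goal $G_i\subseteq V$;
\item for each state $v$, a set $P(v)\subseteq[k]$ of at most $b$ \emph{active} agents;
\item a table $\delta$ listing a distribution $\delta(v,\theta,\cdot)$ on $V$ for each state $v$ and each joint action $\theta\in\prod_{j\in P(v)}A_j$;
\item a horizon $F\geq1$, in binary, and a precision $\mathbb{L}$, in unary.
\end{enumerate}
\end{defi}

A play starts at $v_0$ and lasts $F-1$ moves, so it contains $F$ states. In each move the active agents choose actions independently, and the next state is drawn according to $\delta$. Agent $i$ is paid $1$ if the play contains a state of $G_i$, and $0$ otherwise. A \emph{strategy} for Agent $i$ maps each sequence in $V^+$ to a distribution on $A_i$.

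\begin{defi}
A \emph{probabilistic transducer} for Agent $i$ has a finite state set $S_i$, an initial state $s^i_0$, an update function $\gamma^i\colon S_i\times V\to S_i$, and an output distribution $O_i(s,v)$ on $A_i$ whenever $i\in P(v)$. Its strategy answers a sequence $hv$ with $O_i(s,v)$, where $s$ is the state reached from $s_0^i$ by reading $h$. A \emph{profile} $\pi=\langle\pi_1,\dots,\pi_k\rangle$ lists one transducer per agent.
\end{defi}

Every probability in $\G$ and $\pi$ is written with $\mathbb{L}$ bits, and so is a multiple of $2^{-\mathbb{L}}$.

\begin{defi}
A \emph{history} $h$ is a sequence of at most $F$ states that begins with $v_0$ and in which each step has positive probability under some joint action. The \emph{subgame} $\G|_h$ continues $h$ for the remaining $F-|h|$ moves, with strategies and payoffs applied to the whole sequence. Agent $i$ has a \emph{profitable deviation after $h$} if replacing $\pi_i$ by some strategy, finite-state or not, raises its expected payoff in $\G|_h$. The profile is a \emph{Nash equilibrium} if no agent has a profitable deviation after the history $v_0$. It is a \emph{subgame-perfect equilibrium} if no agent has one after any history.
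\end{defi}

The two \textbf{verification problems} ask, given $\G$ and $\pi$, whether $\pi$ is an equilibrium of the respective kind.

\section{Subgame-Perfect Equilibrium Upper Bound}\label{sec:spe}

Fix an Agent $i$. A \emph{configuration} is a pair $x=\langle v,s\rangle$ in $X=V\times(S_1\times\dots\times S_k)$. The configuration of a history consists of its last state and the transducer states reached by reading all earlier states. Let $x_0$ be the configuration of the history $v_0$, and let $\gamma$ denote the componentwise update. Define the vector $g$ by $g(x)=1$ if $v\in G_i$ and $g(x)=0$ otherwise.

One move of $\pi$ is described by a stochastic matrix $Q$ on $X$. If $g(x)=1$, we set $Q(x,x)=1$. Otherwise $Q$ moves from $x=\langle v,s\rangle$ to $\langle v',\gamma(s,v)\rangle$ with probability
\[
\sum_{\theta}\delta(v,\theta,v')\prod_{j\in P(v)}O_j(s^j,v)(\theta_j).
\]
For $a\in A_i$, define $Q_a$ in the same way, with Agent $i$'s output replaced by the point mass on $a$. Put $D=2^{(b+1)\mathbb{L}}$. Then $DQ$ and $DQ_a$ have integer entries between $0$ and $D$, and any one entry can be computed in polynomial time. Finally, define vectors
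\begin{equation}\label{eq:values}
u_t=Q^tg,\qquad\qquad w_0=g,\quad w_t=\max_{a\in A_i}Q_aw_{t-1},
\end{equation}
where the maximum is taken entrywise.

\subsection{Outline}
We first check that $u_t$ and $w_t$ are the payoffs from obeying $\pi$ and from deviating optimally. We then express subgame perfection without $w_t$, as a family of sign conditions on matrix products. Last, we compute these signs in polynomial space.

\subsection{Histories and Their Values}
Call a history \emph{relevant} if none of its states, except possibly the last, lies in $G_i$. After any other history, Agent $i$ is paid $1$ whatever it does. A pair $(x,t)$ is \emph{relevant} if some relevant history has configuration $x$ and leaves $t$ moves.

Let $E$ be the $0/1$ matrix that has an edge from $x=\langle v,s\rangle$ to $\langle v',\gamma(s,v)\rangle$ exactly when $g(x)=0$ and $\delta(v,\theta,v')>0$ for some $\theta$. Relevant histories correspond to paths from $x_0$ in $E$. Hence, for $0\leq t<F$,
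\begin{equation}\label{eq:relevant}
(x,t)\text{ is relevant}\iff E^{F-1-t}(x_0,x)>0 .
\end{equation}

The next lemma is ordinary backward induction~\cite{Put94}.

\begin{lem}\label{values}
Let $h$ be a relevant history with configuration $x$ that leaves $t$ moves. In $\G|_h$, Agent $i$ obtains $u_t(x)$ under $\pi$, and the most it can obtain by changing its strategy is $w_t(x)$. In particular, $u_t(x)\leq w_t(x)$.
\end{lem}

\begin{proof}
We use induction on $t$. If $t=0$ or $g(x)=1$, all these quantities equal $g(x)$. Otherwise the next move extends $h$ to a relevant history that leaves $t-1$ moves. Its configuration is distributed as $Q(x,\cdot)$ under $\pi$, and as $Q_a(x,\cdot)$ if Agent $i$ plays $a$. So $\pi$ yields $(Qu_{t-1})(x)=u_t(x)$. A deviating agent can continue optimally after each extension separately. The best payoff with a first mixed action $\sigma$ is therefore $\sum_a\sigma(a)(Q_aw_{t-1})(x)$, whose maximum over $\sigma$ is $w_t(x)$.
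\end{proof}

\subsection{Single-Move Improvements}
In our notation, the one-deviation property reads as follows.

\begin{lem}\label{oneshot}
Agent $i$ has no profitable deviation after any history iff
\begin{equation}\label{eq:oneshot}
\bigl((Q-Q_a)\,Q^{t-1}g\bigr)(x)\geq0
\end{equation}
for every relevant pair $(x,t)$ with $t\geq1$ and every $a\in A_i$.
\end{lem}

\begin{proof}
By Lemma~\ref{values}, the first condition says that $u_t(x)=w_t(x)$ for all relevant pairs. This holds at level $t=0$. Suppose it holds at level $t-1$, and let $(x,t)$ be relevant. Then
\[
w_t(x)=\max_a\,(Q_au_{t-1})(x).
\]
Indeed, both sides are $1$ if $g(x)=1$, and otherwise $Q_a(x,y)>0$ implies that $(y,t-1)$ is relevant. As $u_t(x)\leq w_t(x)$, equality holds iff $(Q_au_{t-1})(x)\leq u_t(x)$ for every $a$, which is~\eqref{eq:oneshot}. Both directions follow by induction on $t$.
\end{proof}

\subsection{Comparing the Probabilities}
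The number in~\eqref{eq:oneshot} may have exponentially many digits, but in two's complement notation its sign is a single bit.

\begin{lem}\label{sign}
Let $N_1\cdots N_T$ be a product of integer matrices in which $T$, all dimensions, and the absolute values of all entries of the factors are at most $2^m$, where $m\geq1$. Given a subroutine for the entries of the factors, one can decide whether a specified entry of the product is negative using $O(m^2)$ space beyond that of the subroutine.
\end{lem}

\begin{proof}
For an integer $n$ of either sign, put $\bit_\ell(n)=\lfloor n/2^\ell\rfloor\bmod 2$. This bit depends only on $n$ modulo $2^{\ell+1}$, and $n\equiv\sum_{p\leq\ell}\bit_p(n)2^p\pmod{2^{\ell+1}}$. Let $K=2mT$. An entry of the product has absolute value at most $2^{m(T-1)}2^{mT}<2^K$, so it is negative iff its $K$th bit is $1$.

We compute bit $\ell\leq K$ of entry $(x,y)$ of the product of any block of consecutive factors, by recursion. For a single factor, call the subroutine. Otherwise, split the block into two halves with products $Y$ and $Z$. Long multiplication gives
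\[
(YZ)(x,y)\equiv\sum_{j\leq\ell}C_j2^j\pmod{2^{\ell+1}},
\qquad
C_j=\sum_z\sum_{p+q=j}\bit_p\bigl(Y(x,z)\bigr)\,\bit_q\bigl(Z(z,y)\bigr).
\]
For $j=0,\dots,\ell$ in turn, accumulate $C_j$ by recursive calls and add the carry:
\[
e_j=C_j+\lfloor e_{j-1}/2\rfloor,\qquad e_{-1}=0.
\]
By induction $e_j=\lfloor2^{-j}\sum_{p\leq j}C_p2^p\rfloor$, so the required bit is $e_\ell\bmod2$.

We have $C_j\leq2^m(K+1)$, and hence $e_j\leq2^{m+1}(K+1)$. A call keeps only the current $C_j$, the last $e_{j-1}$, and a constant number of indices and bits, which is $O(m)$ bits in all. The recursion has at most $m+1$ levels.
\end{proof}

\begin{thm}\label{spe}
Subgame-perfect-equilibrium verification for $b$-bounded concurrent game systems is in PSPACE.
\end{thm}

\begin{proof}
Loop over all agents $i$, actions $a\in A_i$, configurations $x$, and $1\leq t<F$, reusing space. By~\eqref{eq:relevant} and Lemma~\ref{oneshot}, we must reject iff, for some such choice, both
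\[
\bigl((-I)\,E^{F-1-t}\bigr)(x_0,x)
\qquad\text{and}\qquad
\bigl((DQ-DQ_a)(DQ)^{t-1}g\bigr)(x)
\]
are negative, where $I$ is the identity matrix. Each product has at most $F$ factors. Lemma~\ref{sign} applies with $m=\lceil\log_2\max\{F,|X|,D\}\rceil$, which is polynomial in the input length.
\end{proof}

\subsection{Alternate Models}
The concurrency bound and the number format were used only to choose $D$. For fully concurrent games, replace $b$ by $k$. For arbitrary rational probabilities, take $D$ to be the $(k+1)$st power of the product of all denominators in the input. In both cases $D$ has polynomially many bits, so Theorem~\ref{spe} and Theorem~\ref{nashupper} below hold with the same proofs.

\section{Nash Equilibrium}

The Nash condition constrains only the first history, so Lemma~\ref{oneshot} no longer removes the maximum from~\eqref{eq:values}. We show that the resulting problem is EXPTIME-complete.

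\subsection{Upper Bound}

\begin{thm}\label{nashupper}
Nash-equilibrium verification for $b$-bounded concurrent game systems is in EXPTIME.
\end{thm}

\begin{proof}
By Lemma~\ref{values}, it suffices to test $u_{F-1}(x_0)=w_{F-1}(x_0)$ for each agent. Iterating~\eqref{eq:values} with $DQ$ and $DQ_a$ in place of $Q$ and $Q_a$ produces $D^tu_t$ and $D^tw_t$. This takes exponentially many operations on integers between $0$ and $D^F$, which have exponentially many bits.
\end{proof}

\subsection{Lower Bound}
We use machines whose branching steps do not touch the tape.

\begin{defi}
An \emph{alternating Turing machine} $M$ has a tape alphabet $\Gamma$ and a state set $R$ containing an initial state $r_0$ and an accepting state $\racc$. There are three kinds of states.
\begin{enumerate}
\item In a \emph{deterministic} state $r$, scanning $c$, the machine executes $\Delta(r,c)=(r',c',d)$: it enters $r'$, writes $c'$, and moves in direction $d$.
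\item In an \emph{existential} or a \emph{universal} state $r$, it enters one of two states $r^0,r^1$, possibly equal, leaving the tape and the head unchanged.
\end{enumerate}
Halting states, including $\racc$, are treated as universal states with $r^0=r^1=r$.
\end{defi}

A machine with the customary two transitions per state and symbol is put in this form by splitting each step: first branch on the index of the transition, then execute that transition deterministically.

On a tape of $n$ cells, an \emph{ID} is a tuple $\langle(r,j),c_1\dots c_n\rangle$ giving the state, the head position and the tape. An attempt to leave the tape keeps the head in place. Let $\Acc_0$ be the set of IDs with state $\racc$. Let $\Acc_t$ consist of $\Acc_0$, the existential IDs with a successor in $\Acc_{t-1}$, and the other IDs whose successors all lie in $\Acc_{t-1}$. The machine \emph{accepts} if its initial ID $z_0=\langle(r_0,1),\text{initial tape}\rangle$ lies in some $\Acc_t$. These sets increase until two consecutive ones are equal, and are constant from then on. So $M$ accepts iff $z_0\in\Acc_B$, where $B=|R|\,n\,|\Gamma|^n$ is the number of IDs.

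The theorem APSPACE $=$ EXPTIME~\cite{CKS81} provides, for every language in EXPTIME, a machine $M$ and a polynomial $p$ such that a word of length $\ell$ is in the language iff $M$ accepts it on a tape padded with blanks to $n=p(\ell)$ cells. Fix such a machine and an initial tape.

\subsubsection{A High-Level View of the Reduction}
The game holds the state and head position of $M$, and the transducer of Agent $j\leq n$ holds cell $j$. Agent $n+1$ is told to toss a coin until it wins. It may instead run the machine, and this will be better only if it can make acceptance certain.

\subsubsection{Game Construction}
Let $V=\{\start\}\cup(R\times[n])$, $v_0=\start$, $F=B+2$, and $\mathbb{L}=2$. Each Agent $j\leq n$ has action set $R\times[n]$ and goal $V$, so it never has a profitable deviation. Agent $n+1$ has actions $\{0,1\}$ and goal $\{\racc\}\times[n]$. The game is $1$-bounded, with the following moves.

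\begin{center}
\begin{tabular}{lll}
\toprule
State & Active agent & Next state\\
\midrule
$\start$ & $n+1$ & action $0$: $\start$ or $(\racc,1)$, by a fair coin\\
 & & action $1$: $(r_0,1)$\\
$(r,j)$, $r$ existential & $n+1$ & action $a$: $(r^a,j)$\\
$(r,j)$, $r$ universal & none & $(r^0,j)$ or $(r^1,j)$, by a fair coin\\
$(r,j)$, $r$ deterministic & $j$ & the state named by the action\\
\bottomrule
\end{tabular}
\end{center}

\subsubsection{Input Strategy Profile Construction}
The transducer $\pi_{n+1}$ has one state and always plays $0$. For $j\leq n$, the transducer $\pi_j$ has state set $\Gamma$ and starts in the $j$th symbol of the initial tape. Suppose it is in state $c$ and reads $(r,j)$, where $r$ is deterministic and $\Delta(r,c)=(r',c',d)$. Then it moves to $c'$ and plays $(r',j')$, where $j'$ is the head position after a move from $j$ in direction $d$. On every other input it is inactive and keeps its state.

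All tables have polynomial size and $F$ has $O(n)$ bits, so $\G$ and $\pi$ can be built in polynomial time.

\subsubsection{Validity of the Reduction}
Apply the notation of Section~\ref{sec:spe} to Agent $i=n+1$, omitting the single state of $\pi_{n+1}$. The configurations outside $\start$ are then literally the IDs of $M$. The matrix $Q_a$ takes an existential ID to its successor number $a$, a universal ID to a successor chosen by a fair coin, and a deterministic ID to its only successor.

\begin{lem}\label{valid}
For every $t\geq0$, we have $w_t(x_0)>u_t(x_0)$ iff $z_0\in\Acc_\tau$ for some $\tau<t$.
\end{lem}

\begin{proof}
Under $\pi$, Agent $n+1$ fails only by losing $t$ coin tosses in a row, so $u_t(x_0)=1-2^{-t}$. All entries of $Q_0$ and $Q_1$ lie in $\{0,\frac12,1\}$, so by~\eqref{eq:values} every entry of $w_t$ is a multiple of $2^{-t}$ in $[0,1]$. Consequently,
\[
w_t(x_0)>u_t(x_0)\iff w_t(x_0)=1 .
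\]
The maximum of two numbers in $[0,1]$ is $1$ iff one of them is $1$, and their average is $1$ iff both are. Induction on $t$ therefore shows that an ID $z$ has $w_t(z)=1$ iff $z\in\Acc_t$. Finally,
\[
w_0(x_0)=0,\qquad w_t(x_0)=\max\Bigl\{\tfrac12\bigl(1+w_{t-1}(x_0)\bigr),\ w_{t-1}(z_0)\Bigr\},
\]
so $w_t(x_0)=1$ iff $w_\tau(z_0)=1$ for some $\tau<t$.
\end{proof}

\begin{thm}\label{nash}
For every $b\geq1$, Nash-equilibrium verification for $b$-bounded concurrent game systems is EXPTIME-complete.
\end{thm}

\begin{proof}
Membership is Theorem~\ref{nashupper}. By Lemmas~\ref{values} and~\ref{valid} with $t=F-1=B+1$, the profile constructed above is a Nash equilibrium iff $M$ does not accept. Hardness follows because EXPTIME is closed under complement and a $1$-bounded game is $b$-bounded.
\end{proof}

\begin{cor}\label{spehard}
For every $b\geq1$, subgame-perfect-equilibrium verification for $b$-bounded concurrent game systems is PSPACE-complete.
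\end{cor}

\begin{proof}
Membership is Theorem~\ref{spe}. For hardness, apply the reduction to a deterministic polynomial-space machine $M$. If $M$ accepts, $\pi$ is not even a Nash equilibrium. Suppose it does not. A history that has stayed at $\start$ has configuration $x_0$, so Agent $n+1$ has no profitable deviation after it, by Lemmas~\ref{values} and~\ref{valid}. After any other history that agent is never active again. Thus $\pi$ is subgame perfect iff $M$ does not accept, and PSPACE is closed under complement.
\end{proof}

\section{Concluding Remarks and Future Work}

Theorems~\ref{spe} and~\ref{nash} are the two main results of~\cite{RV26}, and both have been read off the recurrences~\eqref{eq:values}. Subgame perfection forces the two recurrences to agree at every relevant pair, so only the linear one has to be evaluated, and a matrix product can be split in half. The Nash condition asks for agreement at a single pair. The alternation of maxima and averages in $w_t$ then remains, and it is exactly the acceptance rule of an alternating machine.

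Our lower bounds use one agent per tape cell and a gap of $2^{-(F-1)}$ between payoffs. It would be interesting to find equally short arguments for a fixed number of agents, where the methods of~\cite{BKNPS19} are a natural starting point, and for approximate equilibria.

\begin{thebibliography}{BKN{\etalchar{+}}19}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BKN$^+$19]{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration.
In \emph{ICALP}, LIPIcs 132, 2019. arXiv:1807.04920.

\bibitem[Bor77]{Bor77}
A.~Borodin.
On relating time and space to size and depth.
\emph{SIAM Journal on Computing}, 6(4):733--744, 1977.

\bibitem[BRB23]{BRB23}
L.~Brice, J.-F. Raskin, and M.~van den Bogaard.
Rational verification and checking for Nash and subgame-perfect equilibria in graph games.
arXiv:2301.12913, 2023.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
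Alternation.
\emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem[Csa76]{Csa76}
L.~Csanky.
Fast parallel matrix inversion algorithms.
\emph{SIAM Journal on Computing}, 5(4):618--623, 1976.

\bibitem[GV05]{GV05}
M.~Galota and H.~Vollmer.
Functions computable in polynomial space.
\emph{Information and Computation}, 198(1):56--70, 2005.

\bibitem[Lad89]{Lad89}
R.~E. Ladner.
Polynomial space counting problems.
\emph{SIAM Journal on Computing}, 18(6):1087--1097, 1989.

\bibitem[LS14]{LS14}
M.~Lohrey and M.~Schmidt-Schau{\ss}.
Processing succinct matrices and vectors.
In \emph{CSR}, 2014. arXiv:1402.3452.

\bibitem[OR94]{OR94}
M.~J. Osborne and A.~Rubinstein.
\emph{A Course in Game Theory}. MIT Press, 1994.

\bibitem[Pap85]{Pap85}
C.~H. Papadimitriou.
Games against nature.
\emph{Journal of Computer and System Sciences}, 31(2):288--301, 1985.

\bibitem[Put94]{Put94}
M.~L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

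\bibitem[RV26]{RV26}
S.~Rajasekaran and M.~Y. Vardi.
Verifying equilibria in finite-horizon probabilistic concurrent game systems.
\emph{Logical Methods in Computer Science}, 22(2):19:1--19:33, 2026. arXiv:2503.14690.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\end{thebibliography}

\end{document}
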